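\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sym}{Sym}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex\medskip}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-2mm}{-2mm}{\bf\normalsize}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the schurity theorem\\ for generalized wreath products\\ of circulant S-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evdokimov and Ponomarenko proved that a generalized wreath product of two schurian S-rings
over cyclic groups is schurian if their common section is the tensor product of a normal
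S-ring and S-rings of rank~$2$. A short proof of this theorem is given. It replaces their theory
of extensions of singular S-rings by the fact that an affine map of a line can be prescribed
at two points. As a consequence we recover their result that a cyclic group is a Schur group
if its order is a product of at most three primes.
\end{abstract}

\section{Introduction}

An S-ring over a finite group $G$ is schurian if it comes from a permutation group containing
the translations of $G$ (the definitions are recalled in Section~\ref{s2}). If this holds for
all S-rings over $G$, then $G$ is called a Schur group. For {\it circulant} S-rings, that is,
those over cyclic groups, the structure theory of Leung and Man \cite{LM96,LM98} and its
refinement in \cite{EP02} leave only one way for schurity to be lost. This is the
formation of a generalized wreath product
\begin{equation}\label{gwp}
\A=\A_U\wr_{U/L}\A_{G/L},
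\end{equation}
which can be non-schurian although both operands are schurian \cite{EP01}. The central result
of the paper \cite{EP12} by Evdokimov and Ponomarenko is a condition on the section $U/L$ that
rules this out. Our purpose is to give a simple proof of it.

\begin{theorem}[{\cite[Theorem~1.3]{EP12}}]\label{main}
Let $G$ be a cyclic group and $\A$ an S-ring over $G$ of the form~\eqref{gwp}. Assume that
$\A_{U/L}$ decomposes into the tensor product of a normal S-ring and S-rings of rank~$2$. Then
the schurity of $\A$ is equivalent to the schurity of both $\A_U$ and $\A_{G/L}$.
\end{theorem}

The following two consequences are Corollary~1.4 and Theorem~1.1 of \cite{EP12}.

\begin{corollary}\label{c1}
The conclusion of Theorem~\ref{main} holds whenever the radical of $\A_{U/L}$ is trivial.
\end{corollary}

\begin{corollary}\label{c2}
If $\Omega(n)\le 3$, then every S-ring over a cyclic group of order~$n$ is schurian.
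\end{corollary}

To prove Theorem~\ref{main} one needs groups of automorphisms of $\A_U$ and of $\A_{G/L}$ that
have the basic sets as suborbits and induce the same group on $U/L$. The full automorphism groups
need not agree there: on a factor of rank~$2$ and prime order one of them may induce the
symmetric group and the other the affine group. In \cite{EP12} suitable subgroups are found by
induction on the number of singular classes of projectively equivalent sections. The induction
step extends the S-ring so as to resolve one such class. One must then check that the extension
is schurian, determine its singular classes, enlarge its group again, and control the result by
a normalizer argument. This occupies Sections~6--8 of that paper and relies on the theory of
singularities from \cite{EP04}. The later works \cite{EKP13,EP16} on the schurity of circulant
S-rings build on these results.\medskip

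Here the S-ring is never changed. We simply take the group of all automorphisms that act
affinely along the factors of rank~$2$ and prime order. To see that it is large enough, consider
an automorphism that fixes the identity and takes $x$ to $y$. On each relevant coset we replace
its action by an affine map. Since an affine map can be prescribed at two points, this can be
done without altering the images of the identity and of~$x$ (Lemma~\ref{interp}).\medskip

The overall plan is due to Evdokimov and Ponomarenko. Theorem~\ref{glue} below is their
criterion \cite[Corollary~5.7]{EP12}, and Theorem~\ref{canon} is a form of
\cite[Theorem~10.2]{EP12}. Lemmas~\ref{dich} and~\ref{switch} are versions of
\cite[Proposition~5.3 and Lemma~4.3]{EP04}. The automorphisms from Lemma~\ref{switch} were also
used in \cite[Section~4]{EP15}, together with the extension construction, to make an isomorphism
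affine on cosets. What appears to be new is the two-point interpolation, which makes
extensions unnecessary. All the statements just mentioned are proved here directly.\medskip

Apart from elementary properties of S-rings, the proof of Theorem~\ref{main} uses one outside
result. It is the description in \cite{EP02} of the circulant S-rings that are {\it not} proper
generalized wreath products (Theorem~\ref{struct}), which is a starting point of \cite{EP12} as
well. No result of \cite{EP04} or \cite{EP12} is assumed.\medskip

{\bf Notation.}
The number of prime factors of $n$, counted with multiplicity, is denoted by $\Omega(n)$.\medskip

All groups carrying S-rings are finite and abelian. The identity of each of them is denoted
by~$e$.\medskip

The group of translations of $G$ is denoted by $G_{right}$, and the stabilizer of $e$ in a group
$\Gamma\le\sym(G)$ by $\Gamma_e$. In a product $fg$ of permutations, $g$ acts first.\medskip

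For a nonempty set $X\subset G$ we put $\rad(X)=\{g\in G:\ gX=X\}$.

\section{S-rings and their automorphisms}\label{s2}

\subsection{S-rings.}
The elementary facts in this subsection can be found in \cite[Chapter~IV]{W64} and \cite{MP09}.
An {\it S-ring} over $G$ is a subring $\A$ of $\Z G$ spanned by the sums of the classes of a
partition of $G$ that has $\{e\}$ as a class and is invariant under inversion. The classes are
the {\it basic sets} of $\A$, and their number is its {\it rank}. We write $x\sim y$ if $x$ and
$y$ lie in the same basic set.\medskip

A subgroup of $G$ that is a union of basic sets is an {\it $\A$-group}. Products and intersections
of $\A$-groups are $\A$-groups, and so are $\langle X\rangle$ and $\rad(X)$ for any basic set~$X$.
If $L\le U$ are $\A$-groups, then $S=U/L$ is an {\it $\A$-section}. The images in $S$ of the basic
sets contained in $U$ are the basic sets of an S-ring $\A_S$ over $S$. The $\A_S$-groups are the
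groups $B/L$ where $B$ is an $\A$-group between $L$ and $U$.\medskip

We write $\A=\A_{G_0}\otimes\cdots\otimes\A_{G_k}$ if $G$ is the direct product of the
$\A$-groups $G_i$ and the basic sets of $\A$ are the products $X_0\cdots X_k$ of basic sets
$X_i\subset G_i$. We allow $k=0$ and $|G_0|=1$. If $G$ is cyclic, then the numbers $|G_i|$ are
pairwise coprime.\medskip

Equality~\eqref{gwp} means that $U/L$ is an $\A$-section and every basic set outside $U$ is a
union of $L$-cosets. This generalized wreath product is {\it proper} if $|L|>1$ and $U\ne G$.

\subsection{Automorphisms.}
The group $\aut(\A)$ consists of the maps $f:G\to G$ such that
\begin{equation}\label{aut}
f(x)f(y)^{-1}\sim xy^{-1},\qquad x,y\in G.
\end{equation}
Such a map is bijective because $\{e\}$ is a basic set. For each $\A$-group $H$ it permutes the
$H$-cosets and induces an automorphism $f^{G/H}$ of $\A_{G/H}$. If $f(e)=e$, then $f$ preserves
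every basic set and induces a permutation $f^S\in\aut(\A_S)_e$ on every $\A$-section~$S$.\medskip

Let us say that a group $\Gamma$ {\it realizes} $\A$ if $G_{right}\le\Gamma\le\aut(\A)$ and
$\Gamma_e$ is transitive on each basic set. The S-ring $\A$ is {\it schurian} if some group
realizes it, or equivalently if $\aut(\A)$ does. In this case all the S-rings $\A_S$ are schurian
too. The S-ring $\A$ is {\it normal} if $G_{right}$ is normal in $\aut(\A)$, that is, if
$\aut(\A)_e\le\aut(G)$.\medskip

The {\it local action} of $f\in\aut(\A)$ at a point $a\in G$ is the permutation
$$
f_a(x)=f(ax)f(a)^{-1},\qquad x\in G.
$$
If $G_{right}\le\Gamma\le\aut(\A)$ and $f\in\Gamma$, then $f_a\in\Gamma_e$. The local actions of a
translation are trivial, and
\begin{equation}\label{chain}
(fg)_a=f_{g(a)}\,g_a.
\end{equation}

Finally, if $\A=\A_{G_0}\otimes\cdots\otimes\A_{G_k}$, then any $f\in\aut(\A)_e$ acts
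coordinatewise:
\begin{equation}\label{coord}
f(x_0\cdots x_k)=f(x_0)\cdots f(x_k),\qquad x_i\in G_i.
\end{equation}
Indeed, for each $i$ the elements $x_0\cdots x_k$ and $x_i$ are congruent modulo the $\A$-group
$\prod_{j\ne i}G_j$. Hence so are their images, and $f(x_i)\in G_i$.

\subsection{Circulant S-rings.}
The following form of the Leung--Man theorem is contained in
\cite[Corollaries~5.5 and~6.4]{EP02}.

\begin{theorem}\label{struct}
If a circulant S-ring is not a proper generalized wreath product, then it is the tensor product
of a normal S-ring and S-rings of rank~$2$.
\end{theorem}

The hypothesis holds whenever some basic set generates the group and has trivial radical. For
such a set lies outside every proper $\A$-group and is not a union of cosets of a nontrivial
subgroup.

\section{Generalized wreath product}

The next criterion reduces the schurity of~\eqref{gwp} to matching two groups on the
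section~$U/L$.

\begin{theorem}\label{glue}
Let $\A$ be an S-ring of the form~\eqref{gwp} over an abelian group $G$, and let $S=U/L$. Then
$\A$ is schurian if and only if there are groups $\Gamma$ and $\Delta$ realizing $\A_U$ and
$\A_{G/L}$ respectively such that $(\Gamma_e)^S=(\Delta_e)^S$.
\end{theorem}
\proof If $\A$ is schurian, take the groups generated by the translations together with
$(\aut(\A)_e)^U$ and $(\aut(\A)_e)^{G/L}$ respectively. They are the groups induced by $\aut(\A)$
on $U$ and $G/L$, and both of their stabilizers induce $(\aut(\A)_e)^S$ on $S$.\medskip

Conversely, let $x\sim y$. We have to find $f\in\aut(\A)_e$ with $f(x)=y$. If $x\in U$, choose
$g\in\Gamma_e$ with $g(x)=y$ and then $h\in\Delta_e$ with $h^S=g^S$. If $x\notin U$, choose
$h\in\Delta_e$ with $h(xL)=yL$. Take a transversal of $U$ in $G$ that contains $e$, and in the
second case also $x$. For each $a$ in it we have $h_{aL}\in\Delta_e$, so there are $a'\in G$ and
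$\gamma_a\in\Gamma_e$ such that
$$
a'L=h(aL)\quad\text{and}\quad(\gamma_a)^S=(h_{aL})^S.
$$
We take $e'=e$; moreover, we take $\gamma_e=g$ in the first case and $x'=y$ in the second. Put
$$
f(au)=a'\gamma_a(u),\qquad u\in U.
$$
Then $f(e)=e$, $f(x)=y$, and $f(v)L=h(vL)$ for all $v\in G$.\medskip

Let us check~\eqref{aut} for a pair $v,w\in G$. If $v$ and $w$ lie in one coset $aU$, it holds
because $\gamma_a\in\aut(\A_U)$. Otherwise the basic set $X$ containing $vw^{-1}$ is a union of
$L$-cosets. Since $h\in\aut(\A_{G/L})$, the coset $f(v)f(w)^{-1}L$ is one of them. Thus
$f(v)f(w)^{-1}\in X$.\bull

\section{Sections of rank 2}\label{s4}

\subsection{Two groups attached to a section.}
Throughout this section $\A$ is an S-ring over a cyclic group $G$, and $T=B/C$ is an $\A$-section
such that $\A_T$ has rank~$2$. Fix a prime $p$ dividing $|T|$ and denote by $Q$ the Sylow
$p$-subgroup of~$B$. A subgroup of $G$ contains $Q$ if and only if its order is divisible by the
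prime power~$|Q|$. So the $\A$-groups not containing $Q$ are closed under products, and we can
define
\begin{align*}
K&=\text{the smallest $\A$-group containing $Q$},\\
V&=\text{the largest $\A$-group not containing $Q$}.
\end{align*}
Every $\A$-group either contains $K$ or is contained in $V$. In particular, $K\le B$ and $C\le V$.
As there is no $\A$-group strictly between $C$ and $B$, we have $KC=B$ and $B\cap V=C$. Therefore
the map $bC\mapsto bV$ is an isomorphism from $T$ onto the subgroup
$$
D=BV/V=KV/V
$$
of $G/V$. It takes $f^T$ to $f^D$ for every $f\in\aut(\A)_e$. We call $T$ {\it rigid} if
$f^T\in\aut(T)$ for all $f\in\aut(\A)_e$.

\begin{lemma}\label{dich}
If $T$ is not rigid, then $z\sim zk$ whenever $k\in K$ and $z,zk\in G\setminus V$.
\end{lemma}
\proof Let $X$ be the basic set containing $z$, and put $H=\langle X\rangle$ and $R=\rad(X)$. If
$K\le R$, there is nothing to prove, so let $R\le V$. Since $z\notin V$, the group $H$ contains
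$Q$, whereas $R$ does not. Hence $p$ divides $|H/R|$.\medskip

The basic set $X/R$ generates $H/R$ and has trivial radical. So $\A_{H/R}$ decomposes as in
Theorem~\ref{struct}. Let $F/R$ be the unique factor of order divisible by $p$, and $F'/R$ the
product of the others. The indices $|H:F|$ and $|F':R|$ are coprime to $p$. Therefore $F$
contains $Q$ and $F'$ does not, that is,
$$
K\le F\quad\text{and}\quad F'\le V.
$$
Suppose that $\A_{F/R}$ is normal. Then each $f\in\aut(\A)_e$ acts on $F/R$ by raising to some
power $m$. Since $K\le F$ and $R\le V$, it acts on $D=KV/V$ in the same way. This makes $T$
rigid, contrary to the hypothesis.\medskip

Thus $\A_{F/R}$ has rank~$2$. The elements $zR$ and $zkR$ have the same component in $F'/R$.
Their components in $F/R$ are both nontrivial, because $z,zk\notin F'$. So they lie in one basic
set of $\A_{F/R}\otimes\A_{F'/R}$, namely in $X/R$. Since $XR=X$, we get $zk\in X$.\bull

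\subsection{Correcting an automorphism.}
Lemma~\ref{dich} allows us to permute the $V$-cosets freely inside each $KV$-coset.

\begin{lemma}\label{switch}
Suppose that $T$ is not rigid, and let $\pi$ be a permutation of $G/V$ that maps every $D$-coset
to itself. Then there is $\sigma\in\aut(\A)$ such that
\begin{enumerate}
\item[{\rm(1)}] $\sigma^{G/V}=\pi$, and $\sigma$ is the identity on each $V$-coset fixed by $\pi$,
\item[{\rm(2)}] every local action of $\sigma$ is the identity on $V$.
\end{enumerate}
\end{lemma}
\proof For each $Y\in G/V$ choose $t(Y)\in K$ with $Yt(Y)=\pi(Y)$, taking $t(Y)=e$ if
$\pi(Y)=Y$. The map $\sigma(x)=x\,t(xV)$ clearly satisfies (1) and (2). Let $x,y\in G$ and
$z=xy^{-1}$. Then $\sigma(x)\sigma(y)^{-1}=zk$ where $k=t(xV)t(yV)^{-1}\in K$. If $z\in V$, then
$k=e$. If $z\notin V$, then $zk\notin V$ because $\pi$ is injective, and so $zk\sim z$ by
Lemma~\ref{dich}. Thus $\sigma\in\aut(\A)$.\bull

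The following lemma is the key step of the proof.

\begin{lemma}\label{interp}
Suppose that $|T|=p$. Then for any $f\in\aut(\A)_e$ and $x\in G$ there is $g\in\aut(\A)_e$ with
$g(x)=f(x)$ such that
\begin{enumerate}
\item[{\rm(1)}] $(g_a)^T\in\aut(T)$ for all $a\in G$,
\item[{\rm(2)}] every local action of $g$ coincides on $V$ with a local action of $f$.
\end{enumerate}
\end{lemma}
\proof If $T$ is rigid, take $g=f$. Assume that it is not. The permutation $\varphi=f^{G/V}$
permutes the $D$-cosets. Call a bijection $\alpha$ from a $D$-coset $Z$ onto $\varphi(Z)$
{\it affine} if there is an integer $m$ coprime to $p$ with
\begin{equation}\label{affine}
\alpha(wd)=\alpha(w)d^m,\qquad w\in Z,\ d\in D.
\end{equation}
Since $|D|=p$ is prime, any two distinct points of $Z$ can be sent to any two distinct points of
$\varphi(Z)$ by an affine bijection. So there is a permutation $\alpha$ of $G/V$ that maps each
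$Z$ affinely onto $\varphi(Z)$ and agrees with $\varphi$ at the points $V$ and $xV$.\medskip

The permutation $\pi=\varphi^{-1}\alpha$ preserves every $D$-coset and fixes $V$ and $xV$. Let
$\sigma$ be given by Lemma~\ref{switch}, and put $g=f\sigma$. Then $\sigma$ fixes $e$ and $x$,
whence $g(e)=e$ and $g(x)=f(x)$. Next, $g^{G/V}=\alpha$. By~\eqref{affine} this implies that
$(g_a)^D\in\aut(D)$ for all $a$, which proves~(1). Statement~(2) holds because
$g_a=f_{\sigma(a)}\sigma_a$ and $\sigma_a$ is the identity on~$V$.\bull

\section{Proof of Theorem~\ref{main}}

Let $\A$ be an S-ring over a cyclic group $G$ and $S=U/L$ an $\A$-section such that
\begin{equation}\label{dec}
\A_S=\A_{S_0}\otimes\A_{S_1}\otimes\cdots\otimes\A_{S_k},
\end{equation}
where $\A_{S_0}$ is normal and the other factors have rank~$2$. Split $\{1,\ldots,k\}$ into the
set $I$ of indices $i$ with $|S_i|$ prime and the set $J$ of the remaining ones. Put
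$$
\Lambda=\aut(\A_{S_0})_e\times\prod_{i\in I}\aut(S_i)\times\prod_{j\in J}\sym(S_j)_e.
$$
This group acts coordinatewise on $S$, preserves the basic sets of $\A_S$, and depends only on the
decomposition~\eqref{dec}. Theorem~\ref{main} will follow at once from the next statement, in
which $\A$ need not be a generalized wreath product.

\begin{theorem}\label{canon}
If $\A$ is schurian, then the set
$$
\Gamma=\{f\in\aut(\A):\ (f_a)^{S_i}\in\aut(S_i)\ \text{ for all } a\in G,\ i\in I\}
$$
is a group realizing $\A$, and $(\Gamma_e)^S=\Lambda$.
\end{theorem}
\proof The set $\Gamma$ contains $G_{right}$ and is a group by~\eqref{chain}. We will apply the
results of Section~\ref{s4} to $T=S_i$ with $i\ge 1$. Write $S_l=B_l/L$ for $l=0,\ldots,k$. If
$l\ne i$, then the prime $p$ chosen for $T$ does not divide $|S_l|$. So $B_l$ has the same Sylow
$p$-subgroup as $L$, and the group $V$ attached to $S_i$ satisfies
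\begin{equation}\label{others}
B_l\le V,\qquad l\ne i.
\end{equation}

Let $x\sim y$. By the schurity of $\A$ there is $f\in\aut(\A)_e$ with $f(x)=y$. Modify $f$ by
Lemma~\ref{interp} for $T=S_i$, taking the indices $i\in I$ one after another. Each step keeps the
images of $e$ and $x$ and makes the condition in the definition of $\Gamma$ true for the current
index. By~\eqref{others} and statement~(2) of the lemma, the condition remains true for the
earlier indices. We end with an element of $\Gamma_e$ taking $x$ to $y$. Thus $\Gamma$
realizes~$\A$.\medskip

The inclusion $(\Gamma_e)^S\le\Lambda$ follows from~\eqref{coord} applied to $\A_S$. To prove
the reverse inclusion, we first show that $(\Gamma_e)^S$ contains the factor $\sym(S_j)_e$ of
$\Lambda$ for each $j\in J$. Since $\A$ is schurian, $\aut(\A)_e$ induces a transitive group on
$S_j\setminus\{e\}$. The group $\aut(S_j)$ is not transitive there, because $|S_j|$ is composite.
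So the section $T=S_j$ is not rigid. Given $\lambda\in\sym(S_j)_e$, transfer it to $D$ and extend
it by the identity to a permutation $\pi$ of $G/V$. The automorphism $\sigma$ from
Lemma~\ref{switch} fixes $e$ and induces $\lambda$ on $S_j$. By~\eqref{others}, all its local
actions are trivial on the other factors. Hence $\sigma\in\Gamma_e$ and $\sigma^S=\lambda$.\medskip

Now let $\lambda\in\Lambda$, and let $s$ be a generator of $S$. The elements $s$ and $\lambda(s)$
lie in one basic set of $\A_S$. As $\Gamma$ realizes $\A$, there is $f\in\Gamma_e$ with
$f^S(s)=\lambda(s)$. For $i\in I\cup\{0\}$ both $f^S$ and $\lambda$ act on $S_i$ as group
automorphisms (for $i=0$ by normality). They agree on the $S_i$-component of $s$, which
generates $S_i$, and therefore on all of $S_i$. So $\lambda$ differs from $f^S$ by an element of
$\prod_{j\in J}\sym(S_j)_e$, and $\lambda\in(\Gamma_e)^S$ by the previous paragraph.\bull

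We can now prove Theorem~\ref{main}. If $\A$ is schurian, then so are $\A_U$ and $\A_{G/L}$.
Conversely, assume that these two S-rings are schurian. Both have $S=U/L$ as a section and
induce $\A_S$ on it. Apply Theorem~\ref{canon} to each of them with the same
decomposition~\eqref{dec}. We obtain groups $\Gamma$ and $\Delta$ realizing $\A_U$ and $\A_{G/L}$
such that
$$
(\Gamma_e)^S=\Lambda=(\Delta_e)^S.
$$
By Theorem~\ref{glue} the S-ring $\A$ is schurian.\bull

\section{Proof of Corollaries~\ref{c1} and~\ref{c2}}

The radical of a circulant S-ring is by definition $\rad(X)$ for a basic set $X$ containing a
generator of the group. If the radical of $\A_{U/L}$ is trivial, then Theorem~\ref{struct}
applies to $\A_{U/L}$ by the remark following it. So the hypothesis of Theorem~\ref{main} is
satisfied, and Corollary~\ref{c1} follows.\bull

For Corollary~\ref{c2} we need one more fact: every normal circulant S-ring is schurian
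\cite[Theorem~6.1]{EP02}. Let $\A$ be an S-ring over a cyclic group $G$ of order $n$ with
$\Omega(n)\le 3$, and argue by induction on $n$. If $\A$ is not a proper generalized wreath
product, then by Theorem~\ref{struct} it is a tensor product of schurian S-rings, and the direct
product of their automorphism groups realizes it. Otherwise~\eqref{gwp} holds with $|L|>1$ and
$U\ne G$. Then $\A_U$ and $\A_{G/L}$ are schurian by induction. Moreover, $|U/L|$ is $1$ or a
prime, so the radical of $\A_{U/L}$ is trivial. Thus $\A$ is schurian by Corollary~\ref{c1}.\bull

\end{document}
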